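# Data processing forces Wigner symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maps preserving a quantum divergence have so far been determined one family of divergences at a time. We determine them for all divergences that satisfy the data processing inequality. Every map of the invertible density matrices that preserves such a divergence is a unitary or antiunitary conjugation, unless the divergence is essentially a function of Hilbert's projective metric. The map need not be surjective or continuous, and the divergence need not be continuous, convex or additive. We also treat the full state space and the positive definite cone. In particular, we solve the preserver problem for general quantum χ²-divergences posed by Chen, Gehér, Liu, Molnár, Virosztek and Wong.

## 1. Introduction

Fix $n\ge2$. Let $P$ be the cone of positive definite $n\times n$ complex matrices, $S$ the set of density matrices (states), and $M=S\cap P$. A *Wigner symmetry* is a map $A\mapsto UAU^*$ with $U$ unitary or antiunitary. A *preserver* of a two-variable function $D$ is any self-map $\phi$ of the underlying set with $D(\phi(A),\phi(B))=D(A,B)$ for all $A,B$.

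### Previous results

Molnár, Pitrik and Virosztek [1] showed that the bijective preservers of many Bregman and Jensen divergences on $P$, including Umegaki's relative entropy, are Wigner symmetries. Similar theorems on $S$, $M$ or the positive cones are known for:

- the Bures and trace distances [2], recently with stability estimates [3];
- relative entropy and standard $f$-divergences [4, 5, 6];
- Bregman and Jensen divergences of states [7];
- several Rényi divergences and maximal $f$-divergences [8, 9, 10];
- the one-parameter family of $\chi^2_\alpha$-divergences [11].

Each proof uses the formula of the divergence in question. For the general χ²-divergences of [12], the authors of [11] left the problem open: "Presently, we do not see any ways how one can attack the general problem."

One divergence is known to have many more symmetries. It is *Hilbert's projective metric*
$$h(A,B)=\log\frac{\lambda_{\max}(B^{-1/2}AB^{-1/2})}{\lambda_{\min}(B^{-1/2}AB^{-1/2})}.$$
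Its isometry group on $M$ is the group $\mathcal H$ of maps
$$\rho\mapsto \frac{T\rho^{\pm1}T^*}{\operatorname{Tr}T\rho^{\pm1}T^*},$$
where $T$ is invertible and linear or conjugate-linear (see [13]). We prove that it is essentially the only exception.

### New results

A *channel* is a completely positive trace-preserving map of the $n\times n$ matrices that sends $M$ into $M$. A *divergence* is a function $D:M\times M\to[0,\infty]$ such that:

- **(D1)** $D(\rho,\sigma)=0$ if and only if $\rho=\sigma$;
- **(D2)** $D(\Phi\rho,\Phi\sigma)\le D(\rho,\sigma)$ for every channel $\Phi$;
- **(D3)** $\inf_{\rho\ne\sigma}D(\rho,\sigma)=0$.

Condition (D3) excludes functions such as the discrete metric, which every injection preserves. Throughout,
$$\Delta(\rho,\sigma)=\min\{D(\rho,\sigma),D(\sigma,\rho)\}.$$
We say that $D$ is of *Hilbert type* if there is a nondecreasing function $g$ with
$$g(h(\rho,\sigma)-)\le D(\rho,\sigma)\le g(h(\rho,\sigma))\qquad(\rho\neq\sigma).$$
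This says that $D=g\circ h$ except possibly at the jumps of $g$.

**Theorem 1.** *Let $D$ be a divergence. Every preserver $\phi:M\to M$ belongs to $\mathcal H$. If some preserver is not a Wigner symmetry, then $D$ is of Hilbert type. If in that case $D$ is also continuous, then $D=g\circ h$ and its preservers are exactly the elements of $\mathcal H$.*

Unitary conjugations preserve $D$ by (D2). So when $D$ is not of Hilbert type, its preservers are all Wigner symmetries if $D$ is invariant under transposition, and exactly the unitary ones otherwise.

**Theorem 2.** *Let $D:S\times S\to[0,\infty]$ satisfy (D1), and (D2) for all completely positive trace-preserving maps of the $n\times n$ matrices. Suppose that $\inf_{\sigma\in M}\Delta(\rho,\sigma)=0$ for every $\rho\in S$. Then every preserver $\phi:S\to S$ is a Wigner symmetry.*

Some boundary condition is needed here: the symmetrized relative entropy is preserved by any permutation of the pure states.

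**Theorem 3.** *Let $D:P\times P\to[0,\infty]$ vanish exactly on the diagonal. Suppose that:*

- **(C1)** *$D$ does not increase under any self-map $A\mapsto\Psi(A)+C$ of $P$, where $\Psi$ is completely positive and trace-nonincreasing and $C\ge0$;*
- **(C2)** *$D(tA,tB)=tD(A,B)$ for $t>0$;*
- **(C3)** *for some $\gamma>0$, the ratio $\Delta(I,(1+u)I)/u^{\gamma}$ stays between two positive constants as $u\downarrow0$.*

*Then every surjective preserver $\phi:P\to P$ is a Wigner symmetry.*

Surjectivity is needed here, since $A\mapsto A+I$ preserves the trace distance.

**Corollary 4.** *All preservers are Wigner symmetries in the following cases.*

1. *On $M$: any function satisfying (D2) that reduces on commuting states to a classical Rényi divergence of order in $(0,\infty]$, or to a classical $f$-divergence with $f$ strictly convex and $f(1)=0$.*
2. *On $M$: the geodesic distance of any of Petz's monotone Riemannian metrics [14].*
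3. *On $M$, on $S$, and for surjective maps on $P$: any χ²-divergence of [12], that is, the squared length of $A-B$ in a monotone metric at $B$.*

Part 3 answers the question of [11]. Theorem 3 also contains the theorems of [1] on Umegaki's entropy and on the Jensen divergences of $x\log x$. Our results are finite-dimensional, and they do not address divergences that violate data processing, such as Stein's loss.

**Method.** Counting chains of $D$-small steps produces a Finsler metric that is contracted by channels. If this metric is incomplete, the distance to the boundary determines $\lambda_{\min}$, and Wigner symmetry follows. If it is complete, a non-Wigner isometry produces a hyperbolic geometry on a qubit. Data processing forces that geometry to be the Klein model, and this determines the metric everywhere.

## 2. Standard tools

Let $o=I/n$, let $V$ be the space of traceless Hermitian matrices, and let $K$ be the group of unitary conjugations. It acts absolutely irreducibly on $V$. We use invariance of domain and the following facts.

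**(T1)** Let $F$ be a locally Lipschitz family of norms on an open convex set, and let $G$ be the group of bijective isometries of its length metric. The elements of $G$ are $C^1$ diffeomorphisms preserving $F$ [15, Theorems A and B]. Moreover, $G$ is a Lie group with compact point stabilizers, and its action is jointly $C^1$ ([15, §6.2], [16, Ch. I, §4]).

**(T2)** (Bochner; see [17, Ch. V].) A $C^1$ action of a compact group is linear in suitable $C^1$ coordinates near any fixed point.

**(T3)** (Dynkin [18].) For $n\ge3$, the Lie algebra of $K$ is a maximal subalgebra of $\mathfrak{so}(V)$. Hence a closed subgroup of $O(V)$ containing $K$ either contains $SO(V)$ or normalizes $K$. In the latter case, by Schur's lemma, its elements have the form $\pm W$ with $W$ a Wigner symmetry. See [19] for this use of Dynkin's theorem in linear preserver problems. For $n=2$, the Wigner symmetries form all of $O(V)$.

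**(T4)** (Kadison [20].) A unital linear order automorphism of the Hermitian matrices is a Wigner symmetry.

**(T5)** (See [21, 22].) The metric $h$ on $M$ is the length metric of
$$H(\rho,X)=(\lambda_{\max}-\lambda_{\min})(\rho^{-1/2}X\rho^{-1/2}).$$
If $\alpha,\beta\in S\setminus M$ are the endpoints of a chord of $M$ and $\rho_p=p\alpha+(1-p)\beta$, then
$$h(\rho_p,\rho_q)=\Big|\log\frac{p(1-q)}{q(1-p)}\Big|,\qquad H(\rho_p,\alpha-\beta)=\frac1{p(1-p)}.$$
For $n=2$, $h/2$ is the hyperbolic metric of curvature $-1$ in the Klein model on the Bloch ball.

## 3. From a divergence to a Finsler metric

Fix a divergence $D$. The function $\Delta$ also satisfies (D1)–(D3), and every preserver of $D$ preserves it. For $0\le E\le I$ with $E\ne0,I$, and states $\alpha,\beta$ with $\alpha+\beta$ invertible, we have the channel
$$\Phi^E_{\alpha,\beta}(\xi)=(\operatorname{Tr}E\xi)\,\alpha+(\operatorname{Tr}(I-E)\xi)\,\beta .$$

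**Lemma 5.** *There is a locally Lipschitz family of norms $F(\rho,\cdot)$ on $V$, $\rho\in M$, such that*
$$F(\rho,X)\ge\|X\|_1,\qquad F(\Phi\rho,\Phi X)\le F(\rho,X)\quad\text{for all channels }\Phi.$$
*Every preserver is a locally bi-Lipschitz homeomorphism onto an open subset of $M$, and it preserves the $F$-length of paths.*

*Proof.* Put $w(\varepsilon)=\sup\{\|\rho-\sigma\|_1:\Delta(\rho,\sigma)\le\varepsilon\}$. This is positive by (D3). We claim that for $\rho',\sigma'\in M$ and $m>0$,
$$\rho'\ge mI,\quad \|\sigma'-\rho'\|_1\le m\,w(\varepsilon)/4\quad\Longrightarrow\quad\Delta(\rho',\sigma')\le\varepsilon. \tag{1}$$
Choose $\rho,\sigma$ with $\Delta(\rho,\sigma)\le\varepsilon$ and a projection $E$ with $a=\operatorname{Tr}E(\sigma-\rho)>w(\varepsilon)/4$. The map
$$\xi\mapsto\rho'+a^{-1}\operatorname{Tr}(E(\xi-\rho))\,(\sigma'-\rho')$$
on states is a channel $\Phi^E_{\alpha,\beta}$, because $\|a^{-1}(\sigma'-\rho')\|<m$. It sends $(\rho,\sigma)$ to $(\rho',\sigma')$, which proves (1). By (1) and (D1), $w(\varepsilon)\to0$ as $\varepsilon\to0$.

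Let $N_\varepsilon(\rho,\sigma)$ be the least number of steps in a chain from $\rho$ to $\sigma$ whose consecutive points satisfy $\Delta\le\varepsilon$. Define
$$d_0(\rho,\sigma)=\limsup_{\varepsilon\downarrow0}w(\varepsilon)N_\varepsilon(\rho,\sigma).$$
The definition of $w$, and (1) applied along a segment, give
$$\|\rho-\sigma\|_1\le d_0(\rho,\sigma)\le\frac4m\|\rho-\sigma\|_1\qquad(\rho,\sigma\ge mI). \tag{2}$$
Thus $d_0$ is a metric, and it does not increase under channels or preservers.

A preserver $\phi$ is therefore continuous. It is injective by (D1), so it is a homeomorphism onto an open set. For two points sufficiently near a given point of $\phi(M)$, and all small $\varepsilon$, a shortest chain between them has small trace-norm length by (2). Such a chain stays in $\phi(M)$ and can be pulled back. Hence $\phi$ is locally a $d_0$-isometry.

Now put
$$F(\rho,X)=\limsup_{t\downarrow0}d_0(\rho,\rho+tX)/t.$$
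This function is finite and positively homogeneous, and it satisfies the two stated inequalities. If $0<c<1$ and $\rho'\ge c\rho$, then $\xi\mapsto\rho'+c(\xi-\rho)$ is a channel. Therefore
$$d_0(\rho',\rho'+cY)\le d_0(\rho,\rho+Y). \tag{3}$$
It follows that $cF(\rho',X)\le F(\rho,X)$, so $F$ is locally Lipschitz in $\rho$. Taking $\rho'=\rho+tX$ and $Y=tX'$ in (3), the triangle inequality gives $F(\rho,X+cX')\le F(\rho,X)+F(\rho,X')$. Taking $\rho'=\rho-ctX$ and $Y=tX$ gives $F(\rho,-cX)\le F(\rho,X)$. By (2), $F$ is Lipschitz in $X$, so we may let $c\to1$. Thus $F(\rho,\cdot)$ is a norm.

Finally, the $d_0$-length of a Lipschitz path $\rho_t$ is the integral of its metric speed [23, Theorem 2.7.6]. By (2), that speed equals $F(\rho_t,\dot\rho_t)$ almost everywhere. So local $d_0$-isometries preserve $F$-length. ∎

Let $d$ be the length metric of $F$ and let $G$ be its isometry group. Then $K\subset G$, and (T1) applies. Sections 4–6 prove the following.

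**Proposition 6.** *If $G$ contains a map that is not a Wigner symmetry, then $d=\kappa h$ for some $\kappa>0$.*

We first record two properties of $G$.

**Lemma 7.** *An element $\phi\in G$ fixing $o$ is determined by its derivative at $o$. If that derivative is a Wigner symmetry, so is $\phi$.*

*Proof.* Let $N$ be either $M$ or the set of diagonal states in $M$, and suppose $\phi(N)=N$. Consider the set of fixed points in $N$ at which $\phi|_N$ has derivative the identity. It is closed. It is open by (T2), applied to the compact group of isometries that fix such a point and preserve $N$. So it is empty or equal to $N$. Taking $N=M$ gives the first assertion.

For the second, after composing with an element of $K$, it remains to treat the case where the derivative is transposition. Comparing derivatives gives $\phi\circ\operatorname{Ad}U=\operatorname{Ad}\bar U\circ\phi$ for all unitaries $U$. Thus $\phi$ preserves the set of diagonal states, which is the fixed set of the diagonal unitaries. By the first paragraph it fixes that set pointwise. For diagonal $\rho$ we get $\phi(U\rho U^*)=\bar U\rho U^{\mathsf T}=(U\rho U^*)^{\mathsf T}$. ∎

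Let $\mathfrak g$ be the Lie algebra of $G$, and define $e_\rho:\mathfrak g\to V$ by $e_\rho(\zeta)=\frac{d}{dt}\big|_{0}\exp(t\zeta)\rho$.

**Lemma 8.** *Either $G$ is transitive and every $e_\rho$ is onto, or $G$ fixes $o$. In the latter case the derivative at $o$ identifies $G$ with a closed subgroup of $O(V)$.*

*Proof.* Suppose $\phi(o)\ne o$ for some $\phi\in G$. Some one-parameter subgroup of $K$ moves $\phi(o)$ with nonzero velocity. Conjugating by $\phi$ shows that $e_o\ne0$. The image of $e_o$ is $K$-invariant, so it equals $V$. The orbit of $o$ therefore contains a $d$-ball about $o$, and hence a ball of the same radius about each of its points. So the orbit is open and closed, and equals $M$. By conjugation every $e_\rho$ is onto.

If $G$ fixes $o$, it is compact, and its derivatives preserve an inner product on $V$. By irreducibility of $K$, this is a multiple of the Hilbert–Schmidt product. Now use Lemma 7. ∎

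## 4. Two-outcome experiments

Let $\alpha_0=\operatorname{diag}(1,0,\dots,0)$ and $\beta_0=(I-\alpha_0)/(n-1)$. Define
$$b(p)=F(p\alpha_0+(1-p)\beta_0,\ \alpha_0-\beta_0),\qquad \ell(p,q)=\Big|\int_p^qb\Big|\qquad(0<p,q<1).$$
The function $b$ is positive and continuous. The channels $\Phi^E_{\alpha_0,\beta_0}$ and $\Phi^{\alpha_0}_{\alpha,\beta}$ give
$$F(\rho,X)\ge b(\operatorname{Tr}E\rho)\,|\operatorname{Tr}EX|, \tag{4}$$
$$F(p\alpha+(1-p)\beta,\ \alpha-\beta)\le b(p). \tag{5}$$
These are the usual bounds by tests and reverse tests; compare [24]. Taking $(\alpha,\beta)=(\beta_0,\alpha_0)$ in (5) shows that $b(1-p)=b(p)$. Taking $(\alpha,\beta)=(s\alpha_0+(1-s)\beta_0,\beta_0)$ gives $s\,b(sp)\le b(p)$ for $0<s<1$. So $p\,b(p)$ is nondecreasing.

Let $\delta(\rho)$ be the infimum of the lengths of locally Lipschitz paths $[0,1)\to M$ that start at $\rho$ and lie in no compact subset of $M$. Then
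$$\delta(\rho)=\int_0^{\lambda_{\min}(\rho)}b\ \in(0,\infty]. \tag{6}$$
Indeed, suppose a path from $\rho$ reaches a state $\sigma$ with $\lambda_{\min}(\sigma)=q<\lambda_{\min}(\rho)$. Apply (4) with $E$ the projection onto a lowest eigenvector of $\sigma$. The length is at least $\ell(q,\operatorname{Tr}E\rho)\ge\ell(q,\lambda_{\min}(\rho))$. This proves "$\ge$". For "$\le$", decrease one lowest eigenvalue of $\rho$ to zero, rescale the others proportionally, and use (5).

**Lemma 9.** *Every preserver is surjective. Hence the preservers form a subgroup of $G$.*

*Proof.* Let $\phi$ be a preserver, and take a path from $\phi(\rho)$ of length less than $\delta(\rho)$. Its maximal initial part inside the open set $\phi(M)$ pulls back to a path of the same length from $\rho$. The pulled-back path lies in a compact subset of $M$. Hence the original path never leaves $\phi(M)$, and it lies in a compact set.

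If $\delta\equiv\infty$, this proves surjectivity. Otherwise it shows that $\delta(\phi\rho)\ge\delta(\rho)$. By (6), $\phi$ then maps each convex body $C_m=\{\rho\in M:\rho\ge mI\}$, $0<m<1/n$, into itself. As an injective local $d_0$-isometry, $\phi$ preserves the $(n^2-1)$-dimensional Hausdorff measure of $d_0$. By (2), this measure is comparable to Lebesgue measure on $C_m$. So $\phi(C_m)$ is a compact subset of full measure in $C_m$, and equals $C_m$. ∎

**Proof of Proposition 6 when $\int_0^{1/2}b<\infty$.** We show that every $\phi\in G$ is a Wigner symmetry. The map $\phi$ preserves $\delta$, and hence $\lambda_{\min}$. So it fixes $o$, the unique maximizer of $\lambda_{\min}$, and its derivative at $o$ preserves $\lambda_{\min}$ on $V$. The unital linear extension of this derivative is an order automorphism. Apply (T4) and Lemma 7. ∎

For the rest of the proof of Proposition 6, we assume
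$$\int_0^{1/2}b=\infty. \tag{7}$$

## 5. Rigidity of chords, and the case $n=2$

Let $Z=\operatorname{diag}(1,-1)$ and $J=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. For complex $z$ with $|z|\le1$, put
$$\tau_z=\tfrac12\big(I_2+(\operatorname{Re}z)Z+(\operatorname{Im}z)J\big).$$
On the open disc write $h(z,z')=h(\tau_z,\tau_{z'})$. Let $R(r)=\ell(\frac{1-r}2,\frac12)$ for $0\le r<1$. Given $\kappa>0$, let $\theta$ be the homeomorphism of the open disc that maps each radius to itself and satisfies
$$\kappa\,h(0,\theta z)=R(|z|).$$

**Lemma 10.** *Suppose that $b(p)\ge\kappa/p$ for all $p$. Suppose also that for every chord $z_p=pu+(1-p)v$, with $|u|=|v|=1$ and $u\neq v$,*
$$\kappa\,h(\theta z_p,\theta z_q)\le\ell(p,q)\qquad(0<p,q<1). \tag{8}$$
*Then $\theta$ is the identity, and $b(p)=\kappa/(p(1-p))$.*

*Proof.* Let the angle between $u$ and $v$ be $2\psi\in(0,\pi)$. Then $|z_p|^2=1-4p(1-p)\sin^2\psi$. Hence $q_p=(1-|z_p|)/2$ satisfies $q_p/p\to\sin^2\psi$ as $p\to0$.

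For two points $z,z'$ of equal modulus at angle $2\psi'$, hyperbolic trigonometry gives
$$\sinh\big(h(z,z')/4\big)=\sin\psi'\,\sinh\big(h(0,z)/2\big).$$
Apply this to $\theta z_p$ and $\theta z_{1-p}$, and let $p\to0$. We get
$$\kappa\,h(\theta z_p,\theta z_{1-p})=2\ell(q_p,\tfrac12)+4\kappa\log\sin\psi+o(1).$$
The lower bound on $b$ gives
$$\ell(q_p,\tfrac12)\ge\ell(p,\tfrac12)+\kappa\log(p/q_p)=\ell(p,\tfrac12)-2\kappa\log\sin\psi+o(1).$$
The terms in $\psi$ cancel, and
$$\kappa\,h(\theta z_p,\theta z_{1-p})\ge\ell(p,1-p)-o(1).$$
For fixed $s<t$, the triangle inequality and (8) now give
$$\kappa\,h(\theta z_s,\theta z_t)\ge\ell(p,1-p)-\ell(p,s)-\ell(t,1-p)-o(1)=\ell(s,t)-o(1).$$
So equality holds in (8). The curve $s\mapsto\theta z_s$ is therefore a complete hyperbolic geodesic with endpoints $v$ and $u$. In the Klein model this is the chord itself. The radius through $z_s$ meets that chord only at $z_s$, so $\theta z_s=z_s$.

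Every nonzero point lies on such a chord, so $\theta$ is the identity. Thus $R(r)=\kappa\log\frac{1+r}{1-r}$, and differentiation gives $b$. ∎

**Proof of Proposition 6 for $n=2$.** If $G$ fixed $o$, it would consist of Wigner symmetries by (T3) and Lemmas 7 and 8. So $G$ is transitive.

The norm $F(o,\cdot)$ is invariant under $K=SO(3)$, so it is Euclidean. Thus $(M,d)$ is isometric to the homogeneous space $G/G_o$ with an invariant Riemannian metric. The isotropy group is transitive on tangent planes, so the curvature is constant. The space is complete, simply connected and noncompact. Hence it is isometric either to Euclidean $\mathbb R^3$ or to the Bloch ball with the metric $\kappa h$ for some $\kappa>0$.

Choose such an isometry sending $o$ to the origin. It conjugates $K$ to the rotation group. Every automorphism of $SO(3)$ is inner. So, after composing with an orthogonal map, we may assume that the isometry commutes with rotations and preserves each radial direction. By (4) and (5), $d(o,\tau_r)=R(r)$. In the hyperbolic case the isometry therefore restricts to $\theta$ on the disc.

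The rotation orbit $\psi\mapsto\tau_{re^{i\psi}}$ accordingly has speed
$$F(\tau_r,rJ/2)=R(r)\qquad\text{or}\qquad F(\tau_r,rJ/2)=2\kappa\sinh\frac{R(r)}{2\kappa}$$
in the two cases. Put $r=1-2p$, and apply (4) with the projection onto $(\sqrt p,\sqrt{1-p})$. Since $p\,b(p)$ is nondecreasing, for small $p$ we get
$$F(\tau_r,rJ/2)\ge b\big(2p(1-p)\big)\,r\sqrt{p(1-p)}\ge\tfrac14\sqrt p\;b(p).$$
Let $c=\lim_{p\to0}p\,b(p)$. Then $R(1-2p)=(c+o(1))\log(1/p)$. In the Euclidean case, and in the hyperbolic case with $c<\kappa$, it follows that $b(p)=O(p^{-1+\eta})$ for some $\eta>0$. This contradicts (7).

So the space is hyperbolic and $b(p)\ge c/p\ge\kappa/p$. Inequality (5) gives (8). By Lemma 10 the isometry is the identity, that is, $d=\kappa h$. ∎

## 6. Proof of Proposition 6 for $n\ge3$

Assume (7), and assume that $G$ contains a non-Wigner map. For a $2\times2$ matrix $A\ge0$ with $\operatorname{Tr}A<1$, put
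$$[A]=A\oplus\frac{1-\operatorname{Tr}A}{n-2}\,I_{n-2},\qquad x(t,z)=[t\tau_z].$$
The *axis* $\{x(t,0):0<t<1\}$ is the fixed set of $L=U(2)\times U(n-2)$ in $M$. The *triangle* $\{x(t,r):0<t<1,\ -1<r<1\}$ is the fixed set of $L_0=U(1)\times U(1)\times U(n-2)$. Real rotations of the first two coordinates give maps $Q_\psi\in K$ with $Q_\psi x(t,z)=x(t,e^{i\psi}z)$.

### Step 1. Isometries carry one end of the axis to the other

*For each $s\in(0,1)$ there is $j_s\in G$ that commutes with every $Q_\psi$, maps the triangle onto itself, and satisfies*
$$j_s\,x(s,0)=x(t_s,0),\qquad\text{where } t_s\to1\text{ as }s\to0. \tag{9}$$

Suppose first that $G$ is transitive. At a point $\rho$ of the axis, $e_\rho$ is onto and $L$-equivariant. Averaging over $L$, we find an $L$-fixed element of $\mathfrak g$ whose image under $e_\rho$ is the direction of the axis. So the centralizer of $L$ in $G$ has open orbits on the axis, and is therefore transitive on it. Choose $j_s$ in this centralizer with $t_s=1-s$.

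Suppose next that $G$ fixes $o$, and apply (T3).

- If the group of derivatives contains $SO(V)$, consider the four-dimensional $L$-invariant space $\{Y\oplus(-\operatorname{Tr}Y)I_{n-2}/(n-2):Y=Y^*\}$. Choose $j\in G$ whose derivative is $-1$ on this space and $+1$ on its orthogonal complement. By Lemma 7, $j$ commutes with $L$.
- Otherwise, by Lemma 7, the non-Wigner element has derivative $-W$. Composing it with an element of $K$, we get $j\in G$ with derivative $X\mapsto-X$ or $X\mapsto-X^{\mathsf T}$. By Lemma 7, $j$ normalizes $L$ and $L_0$ and commutes with every $Q_\psi$.

In both cases $j$ preserves the triangle and reverses the axis. Take $j_s=j$.

### Step 2. Estimates at the two ends

For a positive definite $2\times2$ matrix $A$ with $\operatorname{Tr}A<1$, let $f(A,Y)$ be the $F$-speed of $u\mapsto[A+uY]$ at $u=0$. For $0<t<1/2$, put
$$\nu_t(Y)=f(tI_2,tY),\qquad k(t)=\tfrac12\nu_t(Z).$$
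If $T$ is a $2\times n$ contraction of rank two, then $\rho\mapsto[T\rho T^*]$ is a channel. In particular, $f$ does not increase under congruence by invertible $2\times 2$ contractions. Therefore $\nu_t$ is a norm invariant under unitary conjugation, and
$$\nu_a(Y)\le f(A,A^{1/2}YA^{1/2})\le\nu_{a'}(Y)\qquad(aI_2\le A\le a'I_2,\ \ 0<a\le a'<\tfrac12). \tag{10}$$
Thus $k$ is nondecreasing. Define $\kappa=\lim_{t\to0}k(t)\ge0$.

Averaging $\operatorname{diag}(y_1,y_2)$ with $-\operatorname{diag}(y_2,y_1)$, which has the same norm, gives
$$\nu_t(\operatorname{diag}(y_1,y_2))\ge k(t)|y_1-y_2|.$$
Given $(\rho,X)$, choose orthonormal eigenvectors $v_1,v_2$ for the largest and smallest eigenvalues $y_1,y_2$ of $\rho^{-1/2}X\rho^{-1/2}$. Put $T=\sqrt t\,(v_1\ v_2)^*\rho^{-1/2}$ with $t$ small. Then $T\rho T^*=tI_2$ and $TXT^*=t\operatorname{diag}(y_1,y_2)$. Hence
$$F\ge\kappa H,\qquad d\ge\kappa h,\qquad b(p)\ge\frac{\kappa}{p(1-p)}. \tag{11}$$

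Let $A,A'$ be positive diagonal matrices with equal determinants and with entries at most $m<1/2$. Applying (10) along the path $Ae^{uZ}$ from $A$ to $A'$ gives
$$d([A],[A'])\le k(m)\,h(A,A'). \tag{12}$$

For the other end, apply (5) with $\alpha=x(t,u)$ and $\beta=x(t,v)$, where $|u|=|v|=1$. For every chord $z_p$ of the disc and every $t\in(0,1)$, we get
$$d(x(t,z_p),x(t,z_q))\le\ell(p,q). \tag{13}$$
By (4) with $E=\alpha_0$, we also have $d(x(t,r),x(t,-r))\ge\ell(t\frac{1-r}2,t\frac{1+r}2)$. Together these give
$$\lim_{t\to1}d(x(t,r),x(t,-r))=2R(r)\qquad(0\le r<1). \tag{14}$$

### Step 3. The constant $\kappa$ is positive

Suppose $\kappa=0$. Fix $\Lambda>1$ and let $y_s=[\frac s2\operatorname{diag}(\Lambda,\Lambda^{-1})]$ for small $s$. By (12),
$$\varepsilon_s:=d(y_s,x(s,0))\le2k(s\Lambda/2)\log\Lambda\longrightarrow0\qquad(s\to0).$$
The rotation orbit through $[\operatorname{diag}(a_1,a_2)]$ has velocity $\frac12(a_1-a_2)J\oplus0$. By (10), the speed of $\psi\mapsto Q_\psi y_s$ is therefore at least
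$$k\big(s/(2\Lambda)\big)\,(\Lambda-\Lambda^{-1}).$$

The orbit through $j_sy_s$ has the same speed. Write $j_sy_s=x(t,r)$. This point is within trace-norm distance $\varepsilon_s$ of $x(t_s,0)$. So $|t-t_s|\le\varepsilon_s$ and $t|r|\le\varepsilon_s$; in particular $t\to1$ and $r\to0$. Apply (5) at the midpoint of the segment with endpoints $x(t,r\pm i\sqrt{1-r^2})$. For small $s$, the speed is at most
$$\frac{b(1/2)\,|r|}{2\sqrt{1-r^2}}\le b(1/2)\,\varepsilon_s.$$
Combining these estimates gives, for all small $s$,
$$k\big(s/(2\Lambda)\big)\le\frac{2b(1/2)\log\Lambda}{\Lambda-\Lambda^{-1}}\;k(s\Lambda/2).$$
Choose $\Lambda$ so that the fraction is at most $1/2$. Iteration gives $k(t)=O(t^\eta)$ for some $\eta>0$. But (4) with $E=\alpha_0$ gives $t\,b(t)\le2k(t)$. This contradicts (7), so $\kappa>0$.

### Step 4. Identification of the metric

Define $\theta$ as in Section 5, using this $\kappa$. For $0\le r<1$ write
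$$j_s^{-1}x(t_s,r)=x(m_s(r),\theta_s(r)).$$
The real function $\theta_s$ is continuous. It vanishes exactly at $r=0$, because $j_s$ preserves the fixed set of $Q_\pi$. Replacing $j_s$ by $j_sQ_\pi$ if necessary, we may assume $\theta_s\ge0$.

Fix $r$. By (9) and (13), the point $x(m_s(r),\theta_s(r))$ is within distance $R(r)$ of $x(s,0)$. Inequality (4) with $E=I_2\oplus0$ gives $\ell(m_s(r),s)\le R(r)$. By (7), $m_s(r)\to0$ as $s\to0$.

Note that $h([A],[A'])\ge h(A,A')$. Since $j_s$ commutes with $Q_\pi$, estimates (11) and (12) give
$$\kappa\,h(\theta_s(r),-\theta_s(r))\le d(x(t_s,r),x(t_s,-r))\le k(m_s(r))\,h(\theta_s(r),-\theta_s(r)).$$
The middle term tends to $2R(r)$ by (14), and $k(m_s(r))\to\kappa>0$. Hence $\kappa h(0,\theta_s(r))\to R(r)$, that is, $\theta_s(r)\to\theta(r)$.

Extend $\theta_s$ to the disc by $\theta_s(re^{i\psi})=\theta_s(r)e^{i\psi}$. Since $j_s$ commutes with rotations, $j_s^{-1}x(t_s,z)=x(m_s(|z|),\theta_sz)$. Along any chord, (11) and (13) give
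$$\kappa\,h(\theta_sz_p,\theta_sz_q)\le d(x(t_s,z_p),x(t_s,z_q))\le\ell(p,q).$$
Letting $s\to0$ yields (8). The other hypothesis of Lemma 10 holds by (11). Therefore $b(p)=\kappa/(p(1-p))$.

Now apply (5) to the full chord of $S$ through any $\rho\in M$ in any direction. By (T5), this gives $F\le\kappa H$. With (11) we obtain $F=\kappa H$, so $d=\kappa h$. ∎

## 7. Proof of Theorem 1

Suppose that a preserver $\phi$ is not a Wigner symmetry. By Lemma 9 and Proposition 6, $G$ is the isometry group of $h$.

This group is $\mathcal H$, and the tools above give a short proof. The group $\mathcal H\subset G$ is transitive. Normalized inversion has derivative $-1$ at $o$, so the stabilizer of $o$ in $\mathcal H$ realizes every derivative $\pm W$. By (T3) no other derivative is possible, since $H(o,\cdot)$ is not Euclidean for $n\ge3$. Lemma 7 gives $G=\mathcal H$. Hence $\phi\in\mathcal H$.

It remains to show that $D$ is of Hilbert type. Call a self-map of $M$ *admissible* if it does not increase $D$. All compositions of channels and preservers are admissible. For $x>0$ put
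$$\omega(x)=\frac{x\alpha_0+\beta_0}{1+x},$$
and write $\Pi_E=\Phi^E_{\alpha_0,\beta_0}$. The channel $\Phi^{\alpha_0}_{\beta_0,\alpha_0}$ sends $\omega(x)$ to $\omega(1/x)$. We prove two claims. The second is a postselection argument of the kind used in [22].

**(A)** For each $\lambda>0$, some admissible map sends $\omega(x)$ to $\omega(\lambda x)$ for all $x$.

**(B)** For rank-one projections $E_1,E_2$, there are admissible maps $\xi\mapsto\omega(\mu_\eta(\xi))$ with $\mu_\eta(\xi)\to\operatorname{Tr}E_1\xi/\operatorname{Tr}E_2\xi$ as $\eta\downarrow0$.

*Case 1: $\phi(o)\ne o$.* The normalized linear congruences form a normal subgroup $PSL(n,\mathbb C)$ of $\mathcal H$. The groups $K$ and $\phi K\phi^{-1}$ are distinct connected subgroups of it. They generate an arcwise connected subgroup, which is a Lie subgroup by Yamabe's theorem [25]. Its Lie algebra properly contains $\mathfrak{su}(n)$. Since $\mathfrak{sl}(n,\mathbb C)/\mathfrak{su}(n)\cong V$ is irreducible, this subgroup is all of $PSL(n,\mathbb C)$. So every normalized linear congruence is a preserver.

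For (A), use $T=\operatorname{diag}(\sqrt\lambda,1,\dots,1)$. For (B), use the normalized congruence by $T=(E_1+E_2+\eta I)^{1/2}$, followed by $\Pi_E$ with $E=T^{-1}E_1T^{-1}$. This gives $\mu_\eta(\xi)=\operatorname{Tr}E_1\xi/(\operatorname{Tr}E_2\xi+\eta)$.

*Case 2: $\phi(o)=o$.* Then $\phi$ is a Wigner symmetry composed with normalized inversion. For $n=2$, normalized inversion is itself a Wigner symmetry, so $n\ge3$. Composing $\phi$ with an element of $K$ gives a preserver $\iota$ that acts on diagonal states as normalized inversion.

Take positive $s_2,\dots,s_n$ with sum $1$. A channel sends $\omega(x)$ to $\operatorname{diag}(x,s_2,\dots,s_n)/(1+x)$. Following it by $\iota$ and $\Pi_{\alpha_0}$ gives $\omega(1/(cx))$, where $c=\sum_i1/s_i$. Since $n\ge3$, $c$ can be any number in $[(n-1)^2,\infty)$. Composing with $x\mapsto1/x$ on either side gives $x\mapsto cx$ and $x\mapsto x/c$. This proves (A).

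For (B), take $\eta<1/2$ and apply the channel $\xi\mapsto[\eta\operatorname{diag}(\operatorname{Tr}E_2\xi,\operatorname{Tr}E_1\xi)]$, then $\iota$, then $\Pi_{\alpha_0}$. This gives
$$\mu_\eta(\xi)=\frac{1/\operatorname{Tr}E_2\xi}{1/\operatorname{Tr}E_1\xi+O(\eta)}.$$

*Conclusion.* By (A), applied with $\lambda$ and $1/\lambda$, and by the symmetry $x\mapsto1/x$,
$$D(\omega(x),\omega(y))=g(|\log(x/y)|),\qquad\text{where } g(u)=D(\omega(e^u),\omega(1)).$$
Mixing with $\omega(1)$ is a channel, so $g$ is nondecreasing on $[0,\infty)$.

Let $\rho\ne\sigma$, and let $\alpha,\beta$ be the endpoints of the chord through them. The channel $\Phi^{\alpha_0}_{\alpha,\beta}$ and (T5) give $D(\rho,\sigma)\le g(h(\rho,\sigma))$. On the other hand, there are rank-one projections $E_1,E_2$ with
$$h(\rho,\sigma)=\log\frac{\operatorname{Tr}E_1\rho\ \operatorname{Tr}E_2\sigma}{\operatorname{Tr}E_1\sigma\ \operatorname{Tr}E_2\rho}.$$
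So (B) gives $D(\rho,\sigma)\ge g(h(\rho,\sigma)-)$. Thus $D$ is of Hilbert type.

If $D$ is continuous, so is $g$. Then $D=g\circ h$, and every element of $\mathcal H$ preserves $D$. ∎

## 8. The remaining proofs

**Proof of Theorem 2.** The map $\xi\mapsto(\xi+o)/2$ sends $S$ into $M$ and does not increase $\Delta$. Applying it to a singular state and to $\Delta$-close invertible states shows that the restriction of $D$ to $M$ satisfies (D3). It also shows that
$$\Delta(\rho,\sigma)\le\varepsilon\ \Longrightarrow\ \|\rho-\sigma\|_1\le2w(\varepsilon)\qquad(\rho,\sigma\in S). \tag{15}$$
By (1) and (15), $\phi$ is continuous on $M$. It is injective, so invariance of domain gives $\phi(M)\subset M$.

The restriction of $D$ to $M$ is not of Hilbert type. To see this, take $\varepsilon>0$, a singular $\rho$, and $\sigma\in M$ with $\Delta(\rho,\sigma)\le\varepsilon$. The states $\rho_\eta=(1-\eta)\rho+\eta\sigma$ satisfy $\Delta(\rho_\eta,\sigma)\le\varepsilon$, while $h(\rho_\eta,\sigma)\to\infty$ as $\eta\to0$. Hilbert type would force $g\le\varepsilon$ everywhere, for every $\varepsilon$. This contradicts (D1).

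By Theorem 1, $\phi$ agrees on $M$ with a Wigner symmetry $W$. Given $\rho\in S$, choose $\sigma_i\in M$ with $\Delta(\rho,\sigma_i)\to0$. By (15), $\sigma_i\to\rho$ and $W\sigma_i=\phi(\sigma_i)\to\phi(\rho)$. So $\phi(\rho)=W\rho$. ∎

**Proof of Theorem 3.** Put $s(x,y)=\Delta(xI/n,yI/n)$. By (C1),
$$s(\operatorname{Tr}EA,\operatorname{Tr}EB)\le\Delta(A,B),\qquad\Delta(x\xi+C,\,y\xi+C)\le s(x,y). \tag{16}$$
Here $0\le E\le I$ is nonzero, $\xi$ is a state, and $C\ge0$ is such that $\xi+C$ is invertible. Also by (C1), $s(x,y)$ does not increase when $y$ moves towards $x$. By (C2) and (C3), $s(x,y)$ is comparable to $|x-y|^\gamma$ for $y$ near $x$, locally uniformly in $x$.

Define $d_0=\limsup_{\varepsilon\downarrow0}\varepsilon^{1/\gamma}N_\varepsilon$, with $N_\varepsilon$ as before. On a compact subset of $P$, and for small $\varepsilon$, we have two estimates.

- The first inequality of (16), with rank-one $E$, shows that a step with $\Delta\le\varepsilon$ has norm $O(\varepsilon^{1/\gamma})$.
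- If $A\ge mI$ and $Y\ge0$, the second gives $\Delta(A,A+Y)\le s(m,m+\operatorname{Tr}Y)$. So positive steps whose trace is a small multiple of $\varepsilon^{1/\gamma}$ satisfy $\Delta\le\varepsilon$.

Any two points $A,B$ can both be joined to $A+(B-A)_+$ by positive steps. Hence $d_0$ is a metric that is locally bi-Lipschitz equivalent to the norm.

By (C1), $d_0$ satisfies (3). The proof of Lemma 5 therefore gives a locally Lipschitz family of norms $F$ on $P$ that does not increase under the maps in (C1). The preserver $\phi$ is bijective, so it preserves $d_0$ and $F$-lengths. By (T1) it is a $C^1$ diffeomorphism.

By (C2), $d_0(tA,tB)=t^{1/\gamma}d_0(A,B)$. So $b(x):=F(xI/n,I/n)$ equals $b(1)x^{1/\gamma-1}$. This function is integrable at $0$ and not at $\infty$. The maps used in (16) give
$$F(A,X)\ge b(\operatorname{Tr}EA)\,|\operatorname{Tr}EX|,\qquad F(x\xi+C,\xi)\le b(x).$$
In particular, a path of unbounded trace has infinite length. The argument for (6), now decreasing one lowest eigenvalue without rescaling the others, gives $\delta(A)=\int_0^{\lambda_{\min}(A)}b$. So $\phi$ preserves $\lambda_{\min}$.

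The one-sided derivative of $\lambda_{\min}$ at $A$ in direction $X$ is the least eigenvalue of the compression of $X$ to the lowest eigenspace of $A$. If that eigenspace has dimension $m$, the directions $X$ for which the derivatives along both $X$ and $-X$ vanish form a space of dimension $n^2-m^2$. Hence $\phi$ preserves $m$, and so $\phi(I)=I$.

The derivative of $\phi$ at $I$ is a linear bijection preserving $\lambda_{\min}$, and hence also $\lambda_{\max}$. It is therefore a unital order automorphism, and a Wigner symmetry by (T4). The proof of Lemma 7, with $P$ and $I$ in place of $M$ and $o$, shows that $\phi$ is a Wigner symmetry. ∎

**Proof of Corollary 4.** In part 1, (D1) follows from (D2), because distinct states are separated by a two-outcome measurement. Condition (D3) holds already on commuting pairs. In part 2, (D1)–(D3) are immediate.

In both cases $D(\omega(x),\omega(2x))\to0$ as $x\to0$. In part 1 this is a classical two-point computation. In part 2 the distance is at most a constant times the Fisher length of the segment. Since $h(\omega(x),\omega(2x))=\log2$, Hilbert type would force $g=0$ on $(0,\log 2)$, contradicting (D1). So Theorem 1 applies.

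On $M$, part 3 is a case of part 1 with $f(t)=(t-1)^2$. On $S$, as usual, $\chi^2(\rho,\sigma)$ is computed on the support of $\sigma$ if that contains the support of $\rho$, and is infinite otherwise. Theorem 2 applies because $\chi^2(\rho,(1-t)\rho+to)=O(t)$.

On $P$, conditions (C2) and (C3) hold with $\gamma=2$. Condition (C1) holds for any nonnegative divergence that is defined in all dimensions, is additive over direct sums, and satisfies data processing. Indeed, $A\oplus\operatorname{Tr}C$ is sent to $(\Psi(A)+C)\oplus\operatorname{Tr}(A-\Psi(A))$ by a completely positive trace-preserving map independent of $A$, where zero summands are omitted. The χ²-divergences have these properties [12, 14], so Theorem 3 applies. ∎

The last paragraph applies equally to $\operatorname{Tr}(A\log A-A\log B-A+B)$ and to the Jensen divergences of $x\log x$. This recovers the corresponding theorems of [1].
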